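\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\Ch{\mathsf C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Eulerian polynomials of graded posets]{Density of the zeros of Eulerian polynomials\\ of graded posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Br\"and\'en, we show that the real-rootedness conjecture of Neggers fails for graded posets. In fact, the zeros of the Eulerian polynomials of graded posets of width three are dense in the complex plane, and the same holds for graded posets whose Hasse diagram is a tree. Each of our examples has a real-rooted Eulerian polynomial once a single cover relation is deleted. We prove that the quotient of the two polynomials converges to the normal distribution function, evaluated at an explicit algebraic function with two free parameters.
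\end{abstract}

\maketitle

\section{Introduction}

The \emph{order polynomial} $\Omega(P;t)$ of a finite poset $P$ counts the order-preserving maps from $P$ to $\{1,\dots,t\}$. The \emph{Eulerian polynomial} $W(P;x)$ is defined by
\begin{equation}\label{def:W}
F(P;x):=\sum_{t\geq0}\Omega(P;t+1)x^t=\frac{W(P;x)}{(1-x)^{|P|+1}}.
\end{equation}
It enumerates the linear extensions of $P$ by descents, for any natural labeling~\cite[\S3.15]{St}. In particular, it has nonnegative coefficients and constant term $1$.

Neggers~\cite{Ne} conjectured in 1978 that $W(P;x)$ has only real zeros. Simion~\cite{Si} proved this for disjoint unions of chains, and Wagner~\cite{Wa} for series-parallel posets. Stanley's extension of the conjecture to arbitrary labelings was disproved by Br\"and\'en~\cite{Br1}, and Stembridge~\cite{Ste} then disproved the original conjecture with posets of width two.

Graded posets behave better. For them $W(P;x)$ is unimodal by a theorem of Reiner and Welker~\cite{RW}, and $\gamma$-nonnegative by a theorem of Br\"and\'en~\cite{Br2}. Both properties would follow from real-rootedness, and Br\"and\'en~\cite[\S6]{Br3} asked whether the Eulerian polynomial of every graded poset is real-rooted. This was recently confirmed for generalized snake posets~\cite{BJ}, zigzag posets~\cite{Al,To} and crown posets~\cite{CF}. To our knowledge, the general question has remained open.

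Let us fix the terminology. The \emph{height} and the \emph{width} of a poset are the largest cardinalities of a chain and of an antichain. A poset is \emph{graded} if all its maximal chains have the same cardinality. We write $P+Q$ for the disjoint union, $P\oplus Q$ for the ordinal sum, $\Ch_p$ for the chain with $p$ elements, and $k\Ch_p$ for the disjoint union of $k$ copies of $\Ch_p$. A sequence $\{a_t\}_{t\geq0}$ is a \emph{P\'olya frequency (PF) sequence} if all minors of $(a_{j-i})_{i,j\geq0}$ are nonnegative, where $a_t=0$ for $t<0$. By~\cite[Theorem~4.5.3]{Bre}, $\{\Omega(P;t+1)\}_{t\geq0}$ is a PF sequence exactly when $W(P;x)$ is real-rooted.

Our main result answers Br\"and\'en's question in the negative, and shows that no open region of the plane is free of zeros.

\begin{theorem}\label{th:dense}
The zeros of the polynomials $W(P;x)$ are dense in $\C$ when $P$ ranges over either of the following classes:
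\begin{itemize}
\item[(i)] the graded posets of width three;
\item[(ii)] the graded posets whose Hasse diagram is a tree with seven leaves.
\end{itemize}
\end{theorem}

The examples are built as follows. Let $X$ and $Y$ be graded posets of heights $n$ and $n-1$, and put
\[
P^\circ(X,Y)=\bigl(\Ch_{n-1}\oplus\{a\}\oplus\Ch_n\bigr)+\bigl(X\oplus\{b\}\oplus Y\bigr).
\]
Let $P(X,Y)$ be obtained from $P^\circ(X,Y)$ by adding the cover relation $a<b$. The elements $a$ and $b$ lie on the levels $n$ and $n+1$, so both posets are graded of height $2n$. For integers $p,r\geq1$ and $n>\max(p,2r+1)$, set
\begin{align*}
X_{n,p}&=2\Ch_p\oplus\Ch_{n-p},\\
Y^{(1)}_{n,r}&=\Ch_{n-1-2r}\oplus(\Ch_1\oplus2\Ch_1)^{\oplus r},\\
Y^{(2)}_{n,r}&=\Ch_{n-1-r}\oplus3\Ch_r,
\end{align*}
where $Q^{\oplus r}$ is the ordinal sum of $r$ copies of $Q$. Then $P(X_{n,p},Y^{(1)}_{n,r})$ has width three, and the Hasse diagram of $P(X_{n,p},Y^{(2)}_{n,r})$ is a tree with seven leaves.

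Let $\D=\{x\in\C:|x|<1\}\setminus(-1,0]$. Using principal powers, define
\[
g_1(x)=\frac{1}{x^{1/4}+x^{-1/4}},\qquad g_2(x)=\frac{x^{1/12}+x^{-1/12}}{2}.
\]
Let $\Phi$ be the standard normal distribution function, regarded as an entire function:
\[
\Phi(h)=\frac12+\frac1{\sqrt{2\pi}}\int_0^he^{-y^2/2}\,dy.
\]
Theorem~\ref{th:dense} will be deduced from the following limit theorem.

\begin{theorem}\label{th:limit}
Fix $j\in\{1,2\}$ and $\alpha,\beta>0$. Let $p$ and $r$ depend on $n$ in such a way that $p/\sqrt n\to\alpha$ and $r/\sqrt n\to\beta$. Write $P_n=P(X_{n,p},Y^{(j)}_{n,r})$ and $P_n^\circ=P^\circ(X_{n,p},Y^{(j)}_{n,r})$. Then $W(P_n^\circ;x)$ has only real zeros, and
\[
\lim_{n\to\infty}\frac{W(P_n;x)}{W(P_n^\circ;x)}=\Phi\Bigl(\frac\alpha2-\beta g_j(x)\Bigr)
\]
uniformly on compact subsets of $\D$.
\end{theorem}

\begin{remark}
For $0<x<1$, choose a pair $(t,f)$, where $f:P_n^\circ\to\{0,\dots,t\}$ is order-preserving, with probability proportional to $x^t$. The quotient in Theorem~\ref{th:limit} is the probability that $f(a)\leq f(b)$. The branches in $X$ push $f(b)$ up and those in $Y$ push it down. They leave the height unchanged, but their strengths depend on $x$ in different ways.
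\end{remark}

A related argument appears in the work of Lin and Zeng~\cite{LZ} on the diagonal sequences of Jacobi-Stirling numbers. They build the generating function of a polynomial sequence by iterating operators of the form $x\frac{d}{dx}+z$, and follow the zeros of its numerator with Rolle's theorem. They also show that a zero escapes from the negative axis when a real parameter leaves a certain interval. Adjoining a disjoint chain to a poset amounts to a product of the same operators. The Rolle argument therefore gives us real-rooted building blocks, and their real-rootedness is what controls our integrals for complex $x$. The parameters $\alpha$ and $\beta$ then move a zero to a prescribed place.

Three ideas come from earlier work. Br\"and\'en's counterexamples~\cite{Br1} consist of two chains joined by one relation, which suggested the shape of $P(X,Y)$. Error functions occur as scaling limits in the work of Newman and Rivlin~\cite{NR} on the partial sums of the exponential series. The statement of Theorem~\ref{th:dense} is modeled on Sokal's density theorem for chromatic roots~\cite{So}.

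In Section~\ref{sec:blocks} we study the building blocks. In Section~\ref{sec:asy} we express $F(P(X,Y);x)$ as a double integral and find its asymptotics. Section~\ref{sec:dense} contains the proofs of the two theorems, some consequences and an open problem.

\section{PF properties of the building blocks}\label{sec:blocks}

We use two standard facts; see~\cite[\S3.15]{St} and~\cite{RW}. First,
\begin{equation}\label{ordsum}
W(P\oplus Q;x)=W(P;x)W(Q;x).
\end{equation}
Second, if $Q$ is graded of height $h$, then $W(Q;x)$ has degree $e(Q):=|Q|-h$ and
\begin{equation}\label{palin}
W(Q;x)=x^{e(Q)}W(Q;1/x).
\end{equation}

The next lemma is known~\cite{Si,Wa}. We include a proof by the method of~\cite[\S2]{LZ}.

\begin{lemma}\label{le:rolle}
If $W(Q;x)$ has only real zeros, then so does $W(Q+\Ch_j;x)$ for every $j\geq0$.
\end{lemma}

\begin{proof}
Let $m=|Q|$, $F_j=F(Q+\Ch_j;x)$ and $W_j=W(Q+\Ch_j;x)$. Since
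$\Omega(Q+\Ch_j;t+1)=\Omega(Q;t+1)\binom{t+j}{j}$, we have $jF_j=xF_{j-1}'+jF_{j-1}$. By~\eqref{def:W}, this says that
\begin{equation}\label{rec}
jW_j=(j+mx)W_{j-1}+x(1-x)W_{j-1}'.
\end{equation}
Assume that $W_{j-1}$ has degree $d\leq m$ and has $d$ negative zeros, counted with multiplicity. This is true for $j=1$. By~\eqref{rec}, the degree of $W_j$ is at most $\min(d+1,m)$.

On $(-\infty,0]$, consider $\phi(x)=(-x)^jF_{j-1}$, which satisfies $x\phi'(x)=j(-x)^jF_j$. The function $\phi$ vanishes at $0$ and at the zeros of $W_{j-1}$. If $d<m$, it also tends to $0$ at $-\infty$. By Rolle's theorem, $W_j$ has at least $\min(d+1,m)$ negative zeros, counted with multiplicity. These are all its zeros, and the induction is complete.
\end{proof}

For a graded poset $Q$ of height $h$, we compare $Q$ with the chain of the same height by setting
\[
R(Q;w)=\frac{F(Q;w)}{F(\Ch_h;w)}=\frac{W(Q;w)}{(1-w)^{e(Q)}},\qquad
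\rho(Q;w)=\frac{wR'(Q;w)}{R(Q;w)}.
\]
By~\eqref{ordsum}, $e$ and $\rho$ are additive under ordinal sums, and both vanish on chains. If $W(Q;w)$ has only real zeros, then
\begin{equation}\label{factor}
R(Q;w)=\prod_{l=1}^{e(Q)}\frac{1+\lambda_lw}{1-w}\qquad\text{with all }\lambda_l>0.
\end{equation}

\begin{lemma}\label{le:blocks}
The posets $Q_p$ in Table~\ref{tab} have real-rooted Eulerian polynomials, and the limits listed there hold for $0<w<1$.
\end{lemma}

\begin{table}[ht]
\caption{The building blocks}\label{tab}
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|ccc}
Q_p & e(Q_p) & \displaystyle\lim_{p\to\infty}\frac{\rho(Q_p;w)}{p} & \displaystyle\frac{1-w}{2\sqrt w}\lim_{p\to\infty}\frac{\rho(Q_p;w)}{p}\\[4pt]
\hline
2\Ch_p & p & \dfrac{w^{1/2}}{1-w} & \dfrac12\\
(\Ch_1\oplus2\Ch_1)^{\oplus p} & p & \dfrac{2w}{1-w^2} & g_1(w^2)\\
3\Ch_p & 2p & \dfrac{w^{1/3}+w^{2/3}}{1-w} & g_2(w^2)
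\end{array}
\]
\end{table}

\begin{proof}
For the second row, $W(Q_p;w)=(1+w)^p$ by~\eqref{ordsum}, and the claims are immediate.

For $k\Ch_p$, real-rootedness follows from Lemma~\ref{le:rolle}. Put $y=w^{1/k}$ and $u_t=\binom{t+p}{p}y^t$. Then
\[
F(k\Ch_p;w)=\sum_{t\geq0}u_t^k,\qquad S:=\sum_{t\geq0}u_t=(1-y)^{-p-1}.
\]
The numbers $u_t/S$ form a probability distribution with mean $(p+1)y/(1-y)$. By Markov's inequality, $\max_tu_t\geq cS/p$ for some $c=c(y)>0$. Hence $(cS/p)^k\leq F(k\Ch_p;w)\leq S^k$, and
\[
\frac1p\log F(k\Ch_p;w)\longrightarrow-k\log(1-w^{1/k}).
\]
The functions on the left are convex in $\log w$ and the limit is differentiable, so the derivatives converge as well. Since $F(\Ch_p;w)=(1-w)^{-p-1}$, we get
\[
\frac{\rho(k\Ch_p;w)}{p}\longrightarrow\frac{w^{1/k}}{1-w^{1/k}}-\frac{w}{1-w}.
\]
The cases $k=2$ and $k=3$ give the first and third rows.
\end{proof}

\section{Asymptotics for posets with one cross relation}\label{sec:asy}

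In this section $X$ and $Y$ are graded posets of heights $n$ and $n-1$, and we abbreviate $P=P(X,Y)$ and $P^\circ=P^\circ(X,Y)$. For $0<|x|<1$, define
\begin{equation}\label{def:G}
\begin{aligned}
G_-(w)&=F(X;w)F(\Ch_{n-1};x/w)=\frac{R(X;w)}{(1-w)^{n+1}(1-x/w)^{n}},\\
G_+(w)&=F(Y;w)F(\Ch_{n};x/w)=\frac{R(Y;w)}{(1-w)^{n}(1-x/w)^{n+1}}.
\end{aligned}
\end{equation}
These rational functions of $w$ vanish at $0$, and their only poles in $\C$ are $x$ and $1$. We call a pair of positively oriented circles $(\Gamma_1,\Gamma_2)$ \emph{admissible} if $\Gamma_2$ lies inside $\Gamma_1$, the points $0$ and $x$ lie inside $\Gamma_2$, and $1$ lies outside $\Gamma_1$.

\begin{lemma}\label{le:int}
For every admissible pair of circles,
\begin{align}
F(P^\circ;x)&=\frac1{2\pi i}\oint_{\Gamma_2}G_-(w)G_+(w)\frac{dw}{w},\label{int1}\\
F(P;x)&=\frac1{(2\pi i)^2}\oint_{\Gamma_1}\oint_{\Gamma_2}\frac{G_-(w)G_+(w')}{(w-w')\,w'}\,dw'\,dw.\label{int2}
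\end{align}
\end{lemma}

\begin{proof}
Consider the order-preserving maps $f:P^\circ\to\{0,\dots,t\}$ with $f(a)=k$, $f(b)=k+d$ and $t=k+d+l$. Their number is
\[
\Omega(\Ch_{n-1};k+1)\,\Omega(X;k+d+1)\cdot\Omega(\Ch_n;l+d+1)\,\Omega(Y;l+1).
\]
Multiply by $x^t=x^k\cdot x^{l+d}$ and sum over $k,l\geq\max(0,-d)$. The result is
\[
[w^d]G_-(w)\cdot[w^{-d}]G_+(w),
\]
where the Laurent coefficients are taken in the annulus $|x|<|w|<1$. Summing over all $d\in\mathbb Z$ gives $F(P^\circ;x)$, and summing over $d\geq0$ gives $F(P;x)$. This proves both formulas when the circles are centered at $0$; for~\eqref{int2}, use $\sum_{d\geq0}(w'/w)^d=w/(w-w')$.

It remains to see that the integrals do not depend on the admissible pair. For~\eqref{int1} this is Cauchy's theorem. In~\eqref{int2}, the integral over $w'$ produces the principal part of $G_+(w)/w$ at $x$, whatever $\Gamma_2$ is. The remaining integral is then a residue at $x$.
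\end{proof}

From now on, $X=X_n$ and $Y=Y_n$ are defined for all large $n$ and satisfy the hypothesis
\begin{itemize}
\item[(H)] $W(X_n;x)$ and $W(Y_n;x)$ have only real zeros, and $e(X_n)+e(Y_n)=O(\sqrt n)$.
\end{itemize}
For $x\in\D$ we put $v=\sqrt x$, so that $|v|<1$ and $\Re v>0$. By~\eqref{factor}, $G_\pm(v)\neq0$.

\begin{lemma}\label{le:bound}
Let $K\subset\D$ be compact. There are constants $c,M>0$ with the following property. For all large $n$ and all $x\in K$, there is an admissible pair of circles at distance at least $c/\sqrt n$ from each other, and at least $c$ from $0$, on which
\begin{equation}\label{gauss}
|G_\pm(w)|\leq M\,|G_\pm(v)|\,e^{-cn|w-v|^2}.
\end{equation}
If $x$ is real, one may take the circles $|w|=ve^{1/\sqrt n}$ and $|w|=v$.
\end{lemma}

\begin{proof}
The positive constants $c$ and $M$ may change from line to line, but they do not depend on $n$ or on $x\in K$. Let $q=(1-v)/(1+v)$, so that $|q|<1$ and $\Re q>0$. The M\"obius map
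\[
\mu(s)=v\,\frac{1+qs}{1-qs}
\]
sends $-1/q,\,-1,\,1,\,1/q$ to $0,\,x,\,1,\,\infty$, respectively. The first two of these four points lie in the open left half-plane and the last two in the open right half-plane. Therefore $\mu$ maps the extended imaginary axis onto a circle $\Gamma_2$ with $0$ and $x$ inside and $1$ outside. For real $x$ this is the circle $|w|=v$. By compactness, $\Gamma_2$ stays in a bounded set and at distance at least $c$ from $0$, $x$ and $1$.

Let $\Gamma_1=e^{1/\sqrt n}\,\Gamma_2$. The disc bounded by $\Gamma_2$ is convex and contains the disc $|w|<c$. Hence $\Gamma_1$ surrounds $\Gamma_2$ at distance at least $c/\sqrt n$. For large $n$ the pair is admissible, and the region between the circles stays at distance at least $c$ from $0$, $x$ and $1$.

By~\eqref{def:G}, we can write
\begin{equation}\label{split}
\frac{G_\pm(w)}{G_\pm(v)}=\psi(w)^nH_\pm(w),\qquad \psi(w)=\frac{(1-v)^2}{(1-w)(1-x/w)},
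\end{equation}
where
\[
H_-(w)=\frac{R(X_n;w)}{R(X_n;v)}\cdot\frac{1-v}{1-w},\qquad
H_+(w)=\frac{R(Y_n;w)}{R(Y_n;v)}\cdot\frac{1-v}{1-x/w}.
\]

We first estimate $\psi$. For $w=\mu(s)$ we have
\[
1-w=\frac{(1-v)(1-s)}{1-qs},\qquad 1-\frac xw=\frac{(1-v)(1+s)}{1+qs}.
\]
Taking $s=i\tau$ with $\tau\in\R$ gives
\[
|\psi(w)|=\frac{|1+q^2\tau^2|}{1+\tau^2}\leq1-(1-|q|^2)\frac{\tau^2}{1+\tau^2}.
\]
Since $\Re q\geq c$, we have $|1-iq\tau|^2\geq c(1+\tau^2)$, and so
\[
|w-v|^2=\frac{4|vq|^2\tau^2}{|1-iq\tau|^2}\leq\frac{M\tau^2}{1+\tau^2}.
\]
Thus $|\psi(w)|\leq e^{-c|w-v|^2}$ on $\Gamma_2$. Between the two circles,
\[
\left|\frac{\psi'(w)}{\psi(w)}\right|=\left|\frac{(w-v)(w+v)}{w(1-w)(w-x)}\right|\leq M|w-v|.
\]
Integrate this along the segment from a point of $\Gamma_2$ to the corresponding point of $\Gamma_1$, which has length at most $M/\sqrt n$. We obtain, on both circles,
\begin{equation}\label{psi}
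|\psi(w)|^n\leq M\exp\bigl(-cn|w-v|^2+M\sqrt n\,|w-v|\bigr).
\end{equation}

The estimate of $H_\pm$ uses real-rootedness. For $\lambda>0$ we have $|1+\lambda v|\geq\lambda|v|$, because $\Re v>0$. So, on both circles,
\[
\left|\frac{1+\lambda w}{1+\lambda v}\right|\leq1+\frac{|w-v|}{|v|},\qquad
\left|\frac{1-v}{1-w}\right|\leq1+M|w-v|.
\]
By~\eqref{factor} and (H), it follows that $|H_\pm(w)|\leq M\exp(M\sqrt n\,|w-v|)$. Combining this with~\eqref{split} and~\eqref{psi}, and absorbing the linear terms in the exponent into the quadratic one, we get~\eqref{gauss}.
\end{proof}

We shall need the classical formula
\begin{equation}\label{Phi}
\Phi(h)=\frac1{2\pi i}\int_{\sigma+i\R}e^{u^2/2+hu}\,\frac{du}{u}\qquad(\sigma>0,\ h\in\C).
\end{equation}
Both sides have derivative $e^{-h^2/2}/\sqrt{2\pi}$ and tend to $0$ as $h\to-\infty$.

\begin{proposition}\label{pr:limit}
Assume {\rm(H)}. Suppose that $\xi$ and $\eta$ are holomorphic in the half-disc $\{|v|<1,\ \Re v>0\}$, and that
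\[
\frac{\rho(X_n;v)}{\sqrt n}\to\xi(v),\qquad\frac{\rho(Y_n;v)}{\sqrt n}\to\eta(v)\qquad\text{for }0<v<1.
\]
Then, uniformly on compact subsets of $\D$,
\[
\frac{W(P;x)}{W(P^\circ;x)}\longrightarrow\Phi\left(\frac{1-v}{2\sqrt v}\bigl(\xi(v)-\eta(v)\bigr)\right),\qquad v=\sqrt x.
\]
\end{proposition}

\begin{proof}
The function
\[
N_n(x)=\frac{G_-(v)G_+(v)}{\sqrt n}=\frac{R(X_n;v)R(Y_n;v)}{\sqrt n\,(1-v)^{4n+2}}
\]
is holomorphic and has no zeros in $\D$. On any circle, the part within distance $\delta$ of $v$ has length at most $2\pi\delta$. Hence the integral of $e^{-cn|w-v|^2}$ with respect to arc length is $O(1/\sqrt n)$. On the circles of Lemma~\ref{le:bound} we also have $1/|w-w'|=O(\sqrt n)$. Lemmas~\ref{le:int} and~\ref{le:bound} now show that
\begin{equation}\label{normal}
F(P^\circ;x)/N_n(x)\quad\text{and}\quad F(P;x)/N_n(x)
\end{equation}
are bounded on each compact subset of $\D$, uniformly in $n$.

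Next we find their limits for a fixed $x\in(0,1)$. Parametrize the two circles by
\[
w=ve^{z/\sqrt n},\quad\Re z=1,\qquad w'=ve^{z'/\sqrt n},\quad\Re z'=0,
\]
with $|\Im z|,|\Im z'|\leq\pi\sqrt n$. Let $\kappa=v/(1-v)^2$. Since $\psi(ve^u)=\bigl(1-2\kappa(\cosh u-1)\bigr)^{-1}$, we have $\psi(ve^{z/\sqrt n})^n\to e^{\kappa z^2}$ for each fixed $z$.

For small $|u|$, the second derivative of $\log\frac{1+\lambda ve^u}{1-ve^u}$ with respect to $u$ is bounded uniformly in $\lambda>0$. So~\eqref{factor} and (H) give
\[
\log\frac{R(X_n;ve^u)}{R(X_n;v)}=u\,\rho(X_n;v)+O(\sqrt n\,|u|^2),
\]
and similarly for $Y_n$. Writing $\xi=\xi(v)$ and $\eta=\eta(v)$, we deduce from~\eqref{split} that
\[
\frac{G_-(ve^{z/\sqrt n})}{G_-(v)}\to e^{\kappa z^2+\xi z},\qquad
\frac{G_+(ve^{z/\sqrt n})}{G_+(v)}\to e^{\kappa z^2+\eta z}.
\]
On the two contours, \eqref{gauss} bounds these quotients by $Me^{-c|z|^2}$. Moreover,
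\[
\sqrt n\,\frac{dw'\,dw}{(w-w')w'}=\frac{dz'\,dz}{\sqrt n\,\bigl(1-e^{(z'-z)/\sqrt n}\bigr)}.
\]
The factor multiplying $dz'\,dz$ tends to $1/(z-z')$, and it is bounded because $\Re(z-z')=1$. By dominated convergence, the first function in~\eqref{normal} tends to
\[
I=\frac1{2\pi i}\int_{i\R}e^{2\kappa y^2+(\xi+\eta)y}\,dy=\frac{e^{-(\xi+\eta)^2/(8\kappa)}}{\sqrt{8\pi\kappa}},
\]
and the second tends to
\[
J=\frac1{(2\pi i)^2}\int_{1+i\R}\int_{i\R}\frac{e^{\kappa z^2+\xi z+\kappa z'^2+\eta z'}}{z-z'}\,dz'\,dz.
\]
The substitution $y=(z+z')/2$, $u=z-z'$ separates the variables. The integral over $y\in\frac12+i\R$ gives $I$, by Cauchy's theorem. Hence, by~\eqref{Phi},
\[
J=I\cdot\frac1{2\pi i}\int_{1+i\R}e^{\kappa u^2/2+(\xi-\eta)u/2}\,\frac{du}{u}
=I\cdot\Phi\Bigl(\frac{\xi-\eta}{2\sqrt\kappa}\Bigr).
\]

With $\sqrt\kappa=\sqrt v/(1-v)$, these formulas for $I$ and $J$ define holomorphic functions of $x\in\D$, and $I$ has no zeros. By Vitali's theorem, the functions~\eqref{normal} converge to $I$ and $J$ uniformly on compact subsets of $\D$. Finally, $|P|=|P^\circ|$, so $W(P;x)/W(P^\circ;x)=F(P;x)/F(P^\circ;x)$, and this quotient tends to $J/I$.
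\end{proof}

\section{Density of the zeros}\label{sec:dense}

\subsection{Proof of Theorem~\ref{th:limit}}
The posets $X_{n,p}$ and $Y^{(j)}_{n,r}$ are ordinal sums of a chain and a block from Table~\ref{tab}. By~\eqref{ordsum} and Lemma~\ref{le:blocks}, they satisfy (H). The poset $P_n^\circ$ is the disjoint union of $\Ch_{2n}$ and $X_{n,p}\oplus\{b\}\oplus Y^{(j)}_{n,r}$. So $W(P_n^\circ;x)$ is real-rooted, by~\eqref{ordsum} and Lemma~\ref{le:rolle}.

Since $\rho$ is additive and vanishes on chains, Lemma~\ref{le:blocks} shows that Proposition~\ref{pr:limit} applies, with
\[
\frac{1-v}{2\sqrt v}\,\xi(v)=\frac\alpha2,\qquad\frac{1-v}{2\sqrt v}\,\eta(v)=\beta g_j(v^2).
\]
This gives the stated limit. \qed

\subsection{Proof of Theorem~\ref{th:dense}}
We need a classical fact about $\Phi$, whose short proof we recall.

\begin{lemma}\label{le:Phi}
The function $\Phi$ has a zero. Every zero $\zeta$ satisfies $\Re\zeta>0$ and $\Im\zeta\neq0$.
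\end{lemma}

\begin{proof}
The function $\Phi$ is entire of order at most two. If it had no zeros, then $\log\Phi$ would be a polynomial, by Hadamard's theorem. This is impossible, since $\log\Phi$ is not constant and tends to $0$ at $+\infty$.

On the real axis $\Phi>0$, and on the imaginary axis $\Re\Phi=1/2$. If $\Re h<0$, take $\sigma=-\Re h$ and $u=iy-h$ in~\eqref{Phi}. This gives
\[
\Phi(h)=\frac{e^{-h^2/2}}{2\pi}\int_{\R}\frac{e^{-y^2/2}}{iy-h}\,dy.
\]
The integrand has positive real part, so $\Phi(h)\neq0$.
\end{proof}

Fix $j\in\{1,2\}$ and a nonreal point $x_0$ with $|x_0|<1$. Write $x_0=e^{s+i\theta}$ with $s<0$ and $0<|\theta|<\pi$. For $k\in\{4,12\}$, the number
\[
\frac{x_0^{1/k}+x_0^{-1/k}}2=\cosh\frac sk\cos\frac\theta k+i\sinh\frac sk\sin\frac\theta k
\]
has positive real part and nonzero imaginary part. The same is therefore true of $g_j(x_0)$.

The zeros of $\Phi$ come in conjugate pairs. By Lemma~\ref{le:Phi}, we can thus choose a zero $\zeta$ such that $\Im\zeta$ and $\Im g_j(x_0)$ have opposite signs. Put
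\[
\beta=-\frac{\Im\zeta}{\Im g_j(x_0)},\qquad\alpha=2\bigl(\Re\zeta+\beta\Re g_j(x_0)\bigr).
\]
Then $\alpha,\beta>0$ and $\alpha/2-\beta g_j(x_0)=\zeta$. Apply Theorem~\ref{th:limit} with $p=\lfloor\alpha\sqrt n\rfloor$ and $r=\lfloor\beta\sqrt n\rfloor$. The limit function vanishes at $x_0$. It does not vanish identically, being positive on $(0,1)$. By Hurwitz's theorem, every neighborhood of $x_0$ contains a zero of $W(P_n;x)$ for all large $n$.

Since $P_n$ is graded, \eqref{palin} shows that the same holds for $1/x_0$. The nonreal points off the unit circle are dense in $\C$. Taking $j=1$ proves (i), and taking $j=2$ proves (ii). \qed

\begin{remark}
As an illustration, take $j=1$, $n=N^2$ and $p=r=20N$. The limit function is $\Phi(10-20g_1(x))$. From the tabulated zeros of the complementary error function~\cite[\S7.13]{DLMF}, $\Phi$ vanishes near $1.916\pm2.816i$. So, as $N\to\infty$, the polynomial $W(P_n;x)$ has zeros converging to points near $-8.29\pm15.49i$. These numerical values play no role in the proofs.
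\end{remark}

For a graded poset $P$, the symmetry~\eqref{palin} allows us to write
\[
W(P;x)=(1+x)^{e(P)}\,\gamma\bigl(P;x/(1+x)^2\bigr)
\]
for a unique polynomial $\gamma(P;y)$. Its coefficients are nonnegative by~\cite{Br2}.

\begin{corollary}
Among the graded posets $P$ of width three, the following hold.
\begin{itemize}
\item[(i)] For infinitely many $P$, the sequence $\{\Omega(P;t+1)\}_{t\geq0}$ is not a PF sequence.
\item[(ii)] Given $x_1,\dots,x_k\in\C$ and $\varepsilon>0$, there is a single $P$ such that $W(P;x)$ has a zero within $\varepsilon$ of each $x_l$.
\item[(iii)] The zeros of the polynomials $\gamma(P;y)$ are dense in $\C$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{th:dense} and the PF criterion recalled in the introduction. For (ii), choose one poset for each $x_l$ and form their ordinal sum. It is graded of width three, and~\eqref{ordsum} applies. Part (iii) holds because $x\mapsto x/(1+x)^2$ maps $\C\setminus\{-1\}$ continuously onto $\C$.
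\end{proof}

\subsection{An open problem}
Our argument works for all sufficiently large $n$ and does not identify a smallest graded counterexample. It also needs width three, because a chain is placed next to a poset that is not a chain. In width two, $W(P;x)$ is always log-concave by a theorem of Alexandersson and Jal~\cite{AJ}, and it is real-rooted for the graded family studied in~\cite{BJ}. This leaves the following case of Br\"and\'en's question.

\begin{problem}
Does $W(P;x)$ have only real zeros for every graded poset $P$ of width two?
\end{problem}

\end{document}
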